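\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\dist}{dist}

\title{Locally Private Hypothesis Selection Beyond the Girth Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hypothesis selection among $k$ distributions under local differential privacy. For every large constant approximation factor $C$, we give a non-interactive protocol with sample complexity $k^{1+C^{-4/3+o(1)}}$. The best published bound is $\tilde O(k^{3/2})$. A recent girth argument implies $k^{1+O(1/C)}$, and we show that dominating sets of the Scheff\'e graph cannot do better than that. We also show that two rounds and $\tilde O(k)$ samples suffice for an absolute constant factor, and that non-interactive protocols with factor below $7$ need $\Omega(k^2)$ samples. The threshold $7$ is sharp. Our main tool is a new kind of query, which compares three hypotheses found by a branching random walk.
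\end{abstract}

\section{Introduction}

In hypothesis selection we know distributions $Q=\{q_1,\dots,q_k\}$ and receive independent samples from an unknown distribution $p$. An algorithm \emph{selects with factor $C$} if, for every $p$, with probability at least $1-\beta$ it outputs $\hat q\in Q$ with
\[
\|\hat q-p\|_1\le C\cdot\OPT+\alpha,\qquad \OPT:=\min_{q\in Q}\|q-p\|_1 .
\]
Without privacy, $O(\log k)$ samples are enough \cite{Yat85,DL01}, and the same is true under central differential privacy \cite{BKSW19}.

Under local differential privacy (LDP), each sample belongs to a different user, who randomizes it before anyone else sees it. The problem then needs $\Omega(k)$ samples, and $\Omega(k\log k)$ without interaction \cite{DR19,Ull18,GKK20}. Gopi et al.~\cite{GKK20} and Pour, Ashtiani, and Asoodeh~\cite{PAA24} reached $\tilde O(k)$ and $O(k)$ samples, respectively, with $O(\log\log k)$ rounds. Kamath, Pour, Regehr, and Woodruff~\cite{KPRW25} gave the first subquadratic non-interactive protocol, with factor $13$ and $\tilde O(k^{3/2})$ samples. It queries a dominating set of their \emph{Scheff\'e graph}. They asked whether $\tilde O(k)$ is possible.

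A stronger benchmark is implicit in work of White and Zhang~\cite{WZ26} on nearest neighbors in $\ell_\infty$. Their greedy choice of coordinates applies unchanged to Scheff\'e sets (Proposition~\ref{prop:wz}). The bounds to beat are therefore:
\begin{itemize}
\item in one round, factor $4t-1$ with $\tilde O(k^{1+1/t})$ samples, for each integer $t\ge1$;
\item for a constant factor and $\tilde O(k)$ samples, $O(\log\log k)$ rounds.
\end{itemize}
The exponent $1+\Theta(1/C)$ in the first item is that of the densest graphs of girth $\Theta(C)$. We call it the \emph{girth barrier}.

\subsection{Results and Techniques}

Throughout, $k\ge2$, $\varepsilon\in(0,1]$, and $\alpha,\beta\in(0,1)$. Our main result breaks the girth barrier.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is $C_\eta$ such that the following holds for all $C\ge C_\eta$. For any $k$ distributions, there is a non-interactive $\varepsilon$-LDP protocol that selects with factor $C$ and has sample complexity
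\[
O_{C,\eta}\left(\frac{k^{1+C^{-4/3+\eta}}\log(k/\beta)}{\alpha^2\varepsilon^2}\right).
\]
\end{theorem}

With one more round, a single constant factor comes with a sample complexity that is optimal up to logarithms. The two-round bound in \cite{KPRW25} is $\tilde O(k^{9/8})$.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ such that, for any $k$ distributions, a two-round $\varepsilon$-LDP protocol selects with factor $C$ and has sample complexity
\[
O\left(\frac{k\log k\,\log(k/\beta)}{\alpha^2\varepsilon^2}\right).
\]
\end{theorem}

We also find the exact factor at which non-interactive selection becomes subquadratic. Proposition~\ref{prop:wz} gives $\tilde O(k^{3/2})$ samples at factor $7$, and no smaller factor allows a subquadratic bound.

\begin{theorem}\label{thm:seven}
For every $C<7$ there is $c>0$ such that the following holds for all even $k$ and all $\alpha\le c$. There are $k$ distributions for which every non-interactive $\varepsilon$-LDP protocol that selects with factor $C$ and $\beta=1/3$ needs at least $ck^2/(\alpha^2\varepsilon^2)$ samples.
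\end{theorem}

The proof of Theorem~\ref{thm:main} has three parts. Section~\ref{sec:cost} shows that we may pay for the factorization norm of a family of queries instead of its size. Section~\ref{sec:leaf} contains the main new idea. The two ends of a random walk on the hypotheses can be told apart either by a query that depends on one end only, or by a query that depends only on three further hypotheses, found by walking away from the ends. Averaged over these three ``leaves,'' the query becomes a smooth function of both ends. Section~\ref{sec:girth} uses spanners to pick $k^{1+1/t}$ such queries, roughly speaking, and uses their smoothness to estimate them at a much lower price. Section~\ref{sec:two} derives Theorem~\ref{thm:two} from the same queries. Section~\ref{sec:barriers} proves Theorem~\ref{thm:seven} and shows that the Scheff\'e graph cannot cross the girth barrier.

We do not settle whether one round and $\tilde O(k)$ samples suffice for a constant factor. The constants in Theorems~\ref{thm:main} and~\ref{thm:two} are very large, and we make no claim about preprocessing time.

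\subsection{Related Work}

The closest works are \cite{KPRW25}, whose estimator we adapt, and \cite{WZ26}. The latter also proves that the girth exponent is optimal for coordinates of $\ell_\infty$; Theorem~\ref{thm:domlb} is the analogue for Scheff\'e sets. Recent work gives optimal non-private selection in near-linear time \cite{AAC26,KST26} and locally private learners for structured univariate classes \cite{AAS26}.

Several of our tools are borrowed. Proposition~\ref{prop:est} is the local factorization mechanism of Edmonds, Nikolov, and Ullman~\cite{ENU20}, with a randomizer in the style of \cite{DJW13}. Passing to a subgraph that maximizes $e(H)/|V(H)|^{1+\gamma}$ is a device from extremal graph theory \cite{ES70,Tom24}. Deducing spectral bounds from the expansion of small sets follows \cite{GMT06,ABS15}. We use the spanners of Ben-Levy and Parter~\cite{BP20}, and peel off disjoint spanners as in \cite{Kou14}. The smoothing of level sets in Section~\ref{sec:leaf} is in the spirit of \cite{Led94}. The last step in the proof of Theorem~\ref{thm:seven} is a standard orthogonality argument, as in \cite{Ull18}.

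\section{Preliminaries}

\begin{definition}[\cite{War65,KLN11}]
An $\varepsilon$-randomizer is a randomized map $W$ on the domain $\X$ with $\Pr[W(x)\in S]\le e^\varepsilon\Pr[W(x')\in S]$ for all $x,x',S$. In each round of an $\varepsilon$-LDP protocol, the server assigns $\varepsilon$-randomizers to new users, who apply them to their samples and report the results. The assignment may depend on the server's coins and on earlier rounds. A protocol with one round is non-interactive.
\end{definition}

We identify distributions with their densities. A \emph{query} is a measurable function $T:\X\to[-1,1]$, and $\langle q,T\rangle$ is its mean under $q$. We fix $i^*$ with $\|q_{i^*}-p\|_1=\OPT$, and write $e(G)$ for the number of edges of a graph $G$.

\begin{definition}
The \emph{length} of a pair $\{i,j\}$ is $\|q_i-q_j\|_1$. A query $T$ \emph{$\phi$-separates} the pair if $|\langle q_i-q_j,T\rangle|\ge\phi\|q_i-q_j\|_1$. A family of queries $\phi$-separates the pair if one of its members does.
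\end{definition}

The signed Scheff\'e set $S_{ij}$ equals $1$ where $q_i\ge q_j$ and $-1$ elsewhere. It $1$-separates $\{i,j\}$. A dominating set of the $\phi$-Scheff\'e graph of \cite{KPRW25} is exactly a set of pairs whose signed Scheff\'e sets $\phi$-separate all pairs.

\begin{theorem}[\cite{KPRW25}]\label{thm:rmde}
If a family $\T$ of $\pm1$-valued queries $\phi$-separates all pairs, then a non-interactive $\varepsilon$-LDP protocol selects with factor $1+2/\phi$ from $O(|\T|\log(|\T|/\beta)/(\phi\alpha\varepsilon)^2)$ samples.
\end{theorem}

The next argument is that of White and Zhang, in our notation.

\begin{proposition}[after \cite{WZ26}]\label{prop:wz}
For each integer $t\ge1$, at most $k^{1+1/t}$ signed Scheff\'e sets suffice to $\frac1{2t-1}$-separate all pairs. Hence a non-interactive $\varepsilon$-LDP protocol selects with factor $4t-1$ from $O(t^2k^{1+1/t}\log(k/\beta)/(\alpha\varepsilon)^2)$ samples.
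\end{proposition}

\begin{proof}
Repeatedly choose a longest pair that is not yet separated, and add its signed Scheff\'e set. Suppose the chosen pairs contain a cycle with at most $2t$ edges, and let $\{i,j\}$ be the first of these edges to be chosen. The others are no longer than $\{i,j\}$ and are not separated by $S_{ij}$. Summing along them gives $\langle q_i-q_j,S_{ij}\rangle<\|q_i-q_j\|_1$, which is false. A graph with no such cycle has at most $\frac12(k^{1+1/t}+k)$ edges \cite{AHL02}. Now apply Theorem~\ref{thm:rmde}.
\end{proof}

\section{Minimum Distance Estimation with Factored Queries}\label{sec:cost}

Queries that are nearly linearly dependent can share samples. The following quantity, the square of the $\gamma_2$ norm, measures the saving.

\begin{definition}
A finite family $(T_i)$ of real functions on $\X$ has \emph{cost at most $N$} if $T_i(x)=\langle w_i,y(x)\rangle$ for Euclidean vectors with $\|w_i\|_2^2\le N$ and $\|y(x)\|_2\le1$.
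\end{definition}

\begin{lemma}\label{lem:cost}
\begin{enumerate}[(i)]
\item The cost of $(T_i)$ is at most $\sup_x\sum_iT_i(x)^2$. In particular, $N$ queries cost at most $N$.
\item The cost of a union of families is at most the sum of their costs.
\item If $(T_i)$ and $(T_i')$ cost at most $N$ and $N'$, then $(T_iT_i')$ costs at most $NN'$, and $(aT_i+a'T_i')$ costs at most $(|a|\sqrt N+|a'|\sqrt{N'})^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $N$ be the supremum, $y(x)=(T_i(x))_i/\sqrt N$, and $w_i=\sqrt N\mathbf e_i$. For (ii), take $y=\bigoplus_j\sqrt{N_j/N}\,y_j$ with $N=\sum_jN_j$. For (iii), use tensor products for the product. For the sum, take $\sqrt\theta\,y\oplus\sqrt{1-\theta}\,y'$ with $\theta:(1-\theta)=|a|\sqrt N:|a'|\sqrt{N'}$.
\end{proof}

\begin{proposition}[\cite{ENU20}]\label{prop:est}
Let $\T$ have cost at most $N$, where $N\ge1$, and let $0<\zeta\le1$. A non-interactive $\varepsilon$-LDP protocol with $O(N\log(2|\T|/\beta)/(\zeta\varepsilon)^2)$ samples gives estimates such that, with probability $1-\beta$, $|\hat p_T-\langle p,T\rangle|\le\zeta$ for all $T\in\T$.
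\end{proposition}

\begin{proof}
Add a coordinate so that $\|y(x)\|_2=1$. Each user gets an independent standard Gaussian vector $g$. She reports $b=\sgn\langle g,y(x)\rangle$, flipped with probability $1/(e^\varepsilon+1)$. The variable $\sqrt{\pi/2}\,\frac{e^\varepsilon+1}{e^\varepsilon-1}\,b\,\langle g,w_T\rangle$ has mean $\langle p,T\rangle$ and sub-Gaussian norm $O(\sqrt N/\varepsilon)$. Average it over the users and take a union bound.
\end{proof}

We will treat pairs of similar length together. A pair has \emph{scale} $s\in\{0,1,\dots\}$ if its length lies in $[2^s\alpha,2^{s+1}\alpha)$. Longer pairs need less accuracy, so the number of scales does not enter the bounds.

\begin{proposition}\label{prop:score}
Let $0<\phi\le1$. For each scale $s$ that occurs, let $\T_s$ be a family of queries of cost at most $N_s$, where $N_s\ge1$. Call a pair \emph{missed} if it has some scale $s$ and $\T_s$ does not $\phi$-separate it. There is a non-interactive $\varepsilon$-LDP protocol with
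\[
O\Big(\frac{\log(k/\beta)}{(\phi\alpha\varepsilon)^2}\sum_s4^{-s}N_s\Big)
\]
samples that assigns scores to the hypotheses so that the following holds with probability $1-\beta$. If $\score(i)\le\score(i^*)$ and $\{i,i^*\}$ is not missed, then $\|q_i-p\|_1\le(1+4/\phi)\OPT+\alpha$.
\end{proposition}

\begin{proof}
Keep one query for each separated pair, so that at most $k^2$ remain. Estimate $\T_s$ to accuracy $\zeta_s=\phi2^s\alpha/4$, using separate users and failure probability $\beta/k^2$ for each scale. Let
\[
\score(i)=\max_s\max_{T\in\T_s}\big(|\langle q_i,T\rangle-\hat p_T|-\zeta_s\big)^+ ,
\]
where an empty maximum is $0$. If all estimates are accurate, then $\score(i^*)\le\OPT$. Let $i$ be as in the statement and $D=\|q_i-q_{i^*}\|_1$. If $D<\alpha$ we are done. Otherwise the pair has a scale $s$, and its separating query gives $\phi D\le2\OPT+2\zeta_s\le2\OPT+\phi D/2$. Thus $D\le4\OPT/\phi$.
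\end{proof}

\section{Three-Leaf Queries}\label{sec:leaf}

Let $P$ be a Markov kernel on $V\subseteq[k]$ that is reversible with respect to a distribution $\pi$. For the stationary walk $v_0,v_1,\dots$, put $\Phi(i)=\E\|q_{v_0}-q_{v_i}\|_1$.

\begin{definition}
A \emph{ranking} is a measurable function $z:\X\times V\to\mathbb R$. For $a,a',b\in V$, the \emph{three-leaf query} is
\[
F^z_{a,a',b}(x)=\one\big[\,0<z(x,b)<\max\{z(x,a),z(x,a')\}\,\big].
\]
\end{definition}

\begin{theorem}\label{thm:leaf}
There is an absolute constant $K$ with the following property. For every $P$ as above there are $j,m\in[K]$ such that, if $u\sim\pi$, $v\sim P^m(u,\cdot)$, and then independently $a,a'\sim P^j(u,\cdot)$ and $b\sim P^j(v,\cdot)$, one of the following holds.
\begin{enumerate}[(A)]
\item There are queries $(U_y)_{y\in V}$ with $\E\langle q_u-q_v,U_u\rangle\ge\Phi(1)/K$.
\item There is a ranking $z$ with $\big|\E\langle q_u-q_v,F^z_{a,a',b}\rangle\big|\ge\Phi(1)/K$.
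\end{enumerate}
\end{theorem}

The hard case is when $\Phi$ stays bounded and $q_{v_i}$ is nearly a martingale. We then subtract a slowly varying median. What remains are spikes that shrink along the walk. If the spike is at $u$, then $b$ ranks below $v$, and $v$ is exchangeable with $a$ and $a'$, so $F=1$ with probability at least about $2/3$. If the spike is at $v$, the probability is at most about $1/2$.

\begin{proof}
Assume $\Phi(1)>0$. Put $f(x,v)=q_v(x)/\Phi(1)$ and rescale $\Phi$ in the same way, so that $\Phi(1)=1$. We suppress $x$. In this proof, norms and inner products are taken over $\X\times(V,\pi)$, kernels act on the second variable, and $\E$ includes integration over $x$. Let $\theta>0$ be a small absolute constant. We write $o(1)$ for quantities that tend to $0$ with $\theta$, uniformly in $P$ and $Q$. Let $I=\lceil8/\theta\rceil$ and $K=20\cdot2^I$.

\emph{Step 1: two easy cases.} Suppose $\Phi(i)\ge8$ for some $i\le2^{I+2}$. Then $i\ge8$ by the triangle inequality. Take $z=1+f$, $j=1$, and $m=i-2$, so that $a$ and $b$ are the ends of a stationary $i$-step walk. Writing $F=F^z_{a,a',b}$,
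\[
\E[(f(u)-f(v))F]\ge\E\big(\max\{f(a),f(a')\}-f(b)\big)^+-3\Phi(1)\ge\Phi(i)/2-3\ge1,
\]
which is (B). So assume $\Phi(i)<8$ for all $i\le2^{I+2}$.

With $g_\tau=\one[f>\tau]$, we have
\begin{equation}\label{eq:phi}
\Phi(i)=\int_0^\infty\E\big(g_\tau(v_0)-g_\tau(v_i)\big)^2d\tau=2\int_0^\infty\langle g_\tau,g_\tau-P^ig_\tau\rangle\,d\tau .
\end{equation}
Since $P$ is a self-adjoint contraction, $\Phi$ is nondecreasing on even integers. By telescoping, some $h\in\{2,4,8,\dots,2^I\}$ has
\[
\Phi(3h)-\Phi(2h)\le\Phi(4h)-\Phi(2h)\le\theta .
\]
If $\|f-P^mf\|_1\ge\theta$ for some $m\le h$, then (A) holds with $U_y=\sgn(f-P^mf)(y)$. So assume otherwise, and put $M=P^h$. Then $\|f-Mf\|_1\le\theta$. Jensen's inequality also gives $\Phi(h)\ge\E|f(v_0)-P^{h-1}f(v_1)|\ge1-\theta$.

\emph{Step 2: a slowly varying median.} Let $y\sim\pi$, $y'\sim M(y,\cdot)$, and $p_\tau=Mg_\tau$. By \eqref{eq:phi},
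\[
\int\E\big(p_\tau(y)-p_\tau(y')\big)^2d\tau=\Phi(3h)-\Phi(2h)\le\theta,\qquad
\int\E\big[p_\tau(y)(1-p_\tau(y))\big]d\tau=\frac{\Phi(2h)}2\le4 .
\]
Let $\psi(s)=\min\{1,(3s-1)^+\}$ and $c=\int_0^\infty\psi(p_\tau)\,d\tau$. Then $0\le c\le\frac32Mf$, so $c$ is integrable. For fixed $x$ and $y$, the number $c(y)$ is the average of the quantiles of $f(y')$ at levels between $1/3$ and $2/3$. Therefore
\begin{equation}\label{eq:med}
\Pr[f(y')\le c(y)\mid x,y]\ge\tfrac13,\qquad\Pr[f(y')\ge c(y)\mid x,y]\ge\tfrac13 .
\end{equation}
The function $\psi$ is $3$-Lipschitz. If $\psi(s)\ne\psi(s')$, then $s\in[\frac16,\frac56]$ or $|s-s'|\ge\frac16$. Hence, on $[0,1]$,
\[
|\psi(s)-\psi(s')|\le9|s-s'|\sqrt{s(1-s)}+18(s-s')^2 .
\]
Let $D(y)=\sum_{y'}M(y,y')|c(y)-c(y')|$. Cauchy--Schwarz gives $\|D\|_1\le18\sqrt\theta+18\theta=o(1)$.

Our ranking is $z=f-c$. It satisfies $\|z-Mz\|_1=o(1)$ and $2\|z\|_1\ge\Phi(h)-\|D\|_1\ge1-o(1)$. Negating $f$, $c$, and $z$ preserves \eqref{eq:med} and does not affect the absolute value in (B). So we may assume that $w:=z^+$ has $\|w\|_1\ge1/5$. We have $Mz^\pm\ge z^\pm-|z-Mz|$ pointwise, and $M$ preserves integrals. It follows that
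\begin{equation}\label{eq:harm}
\|Mz^\pm-z^\pm\|_1\le2\|z-Mz\|_1=o(1).
\end{equation}

\emph{Step 3: spikes shrink.} When $f(y')\le c(y)$, we have $w(y')\le|c(y)-c(y')|$. By \eqref{eq:med} and Cauchy--Schwarz,
\[
M\sqrt w\le\sqrt D+\sqrt{\tfrac23Mw}\le\sqrt{\tfrac23}\sqrt w+\sqrt D+\sqrt{|Mw-w|}.
\]
The last two terms have $L_2$ norm $o(1)$. Put $R=M^{20}$ and iterate. Since $(2/3)^{10}<1/50$, we get $\langle\sqrt w,R\sqrt w\rangle\le\|w\|_1/50$ for small $\theta$. Let $\rho(y)=\sum_{y'}R(y,y')\one[w(y')\ge w(y)]$. Then $w\rho\le\sqrt w\cdot R\sqrt w$, so by \eqref{eq:harm},
\begin{equation}\label{eq:rho}
\langle Rw,\rho\rangle\le\langle w,\rho\rangle+o(1)\le\|w\|_1/50+o(1).
\end{equation}

\emph{Step 4: the query.} Take $j=m=20h$, so that $P^j=P^m=R$, and let $F=F^z_{a,a',b}$.

We have $F=1$ unless $z(v)>\max\{z(a),z(a')\}$, or $w(b)=0$, or $w(b)\ge w(v)$. Weight these three events by $w(u)$. Given $u$, the vertices $v,a,a'$ are i.i.d., so the first event has weight at most $\|w\|_1/3$. The second has weight $\langle R^2w,\one[w=0]\rangle=o(1)$ by \eqref{eq:harm}. The third has weight $\langle Rw,\rho\rangle$. Thus
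\[
\E[w(u)F]\ge\big(\tfrac23-\tfrac1{50}\big)\|w\|_1-o(1).
\]
Next, $F=1$ forces $w(b)<w(u)$, or $w(a)\ge w(u)$, or $w(a')\ge w(u)$. Weight these events by $w(v)$. Given $v$, the vertices $u,b$ are i.i.d.\ by reversibility, so the first has weight at most $\|w\|_1/2$. The other two each have weight $\langle Rw,\rho\rangle$. Thus
\[
\E[w(v)F]\le\big(\tfrac12+\tfrac2{50}\big)\|w\|_1+o(1).
\]
Finally, $\E[z^-(u)F]\le\langle R^2z^-,\one[z>0]\rangle=o(1)$ by \eqref{eq:harm}, while $\E[z^-(v)F]\ge0$ and $\E|c(u)-c(v)|\le20\|D\|_1=o(1)$. Since $f=w-z^-+c$,
\[
\E[(f(u)-f(v))F]\ge\big(\tfrac16-\tfrac3{50}\big)\cdot\tfrac15-o(1)\ge\tfrac1{50}
\]
for small $\theta$. This is (B).
\end{proof}

\section{Beyond the Girth Barrier}\label{sec:girth}

Fix $\eta\in(0,1/2)$ and an integer $t$ that is sufficiently large in terms of $\eta$. Put
\[
r=\lceil t^{1-\eta}\rceil,\qquad\sigma=t^{-1/(3+2\eta)},\qquad\gamma=4\sigma/r\le4t^{-4/3+2\eta}.
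\]
In this section $n$ counts vertices. The constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\eta$ and $t$, but those in $\Omega_\eta(\cdot)$ depend only on $\eta$.

\begin{theorem}\label{thm:cover}
There is $\phi=\Omega_\eta(1/t)$ with the following property. If all edges of a graph $G$ on $[k]$ have length in $[\ell,2\ell)$, then they are all $\phi$-separated by a family of queries of cost $O(k^{1+\gamma}\log^5k)$.
\end{theorem}

We work in one well-chosen subgraph at a time. Call a graph $H$ with $n$ vertices and $e(H)\ge1$ \emph{maximal} if every vertex set $U$ spans at most $e(H)(|U|/n)^{1+\gamma}$ edges. Taking $|U|=n-1$ shows that all degrees are at least $d:=e(H)/n$. Let $P$ be the simple random walk on $H$. Its stationary distribution satisfies $\pi(u)=\deg(u)/(2e(H))\ge1/(2n)$. Let $(\varphi_i)$ be an orthonormal eigenbasis of $P$ in $L_2(\pi)$, with eigenvalues $\lambda_i$.

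\begin{proposition}\label{prop:heat}
If $H$ is maximal, then $\sum_i\lambda_i^{2j}\varphi_i(u)^2\le2\cdot64^{4/\gamma}\,n^{\exp(-\gamma j/4)}$ for all $u$ and all $j\ge0$.
\end{proposition}

\begin{proof}
We first show that a function $f$ supported on a set $S$ with $\pi(S)\le\mu\le1$ has
\begin{equation}\label{eq:sse}
\|Pf\|_2\le7\mu^{\gamma/4}\|f\|_2 .
\end{equation}
Let $U=S\cup\{v:P(v,S)>\sqrt\mu\}$. Outside $U$ we have $(Pf)^2\le\sqrt\mu\,P(f^2)$, so $\|\one_{U^c}Pf\|_2\le\mu^{1/4}\|f\|_2$. By Markov's inequality $\pi(U)\le2\sqrt\mu$, so $|U|\le4\sqrt\mu\,n$. By maximality, every nonempty subset of $U$ induces a graph with a vertex of degree at most $8d\mu^{\gamma/2}$. Removing such vertices one at a time orients the edges inside $U$ so that each $u$ has out-degree at most $8\mu^{\gamma/2}\deg(u)$. For $g$ supported on $U$, Cauchy--Schwarz gives
\[
\langle g,Pf\rangle=\frac1{2e(H)}\sum_{u\to v}\big(g(u)f(v)+f(u)g(v)\big)\le2\sqrt{8\mu^{\gamma/2}}\,\|f\|_2\|g\|_2 .
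\]
So $\|\one_UPf\|_2\le6\mu^{\gamma/4}\|f\|_2$, which proves \eqref{eq:sse}.

Now let $f\ge0$ have mean $1$, and let $Y=\|f\|_2^2\ge1$. The part of $f$ where $f>\sqrt Y$ has support of measure at most $Y^{-1/2}$. The rest has norm at most $Y^{1/4}$. Hence $\|Pf\|_2\le7Y^{1/2-\gamma/8}+Y^{1/4}$, and so $\|Pf\|_2^2\le64Y^{1-\gamma/4}$. Iterate this from $f=\one_{\{u\}}/\pi(u)$, for which $Y\le2n$ and $\|P^jf\|_2^2=\sum_i\lambda_i^{2j}\varphi_i(u)^2$.
\end{proof}

Call a list of ordered pairs of vertices \emph{balanced} if each vertex $u$ occurs in $O(n^{1+1/t}\pi(u))$ of them. Such a list may have $n^{1+1/t}$ entries, yet its averaged three-leaf queries have nearly linear cost.

\begin{proposition}\label{prop:smooth}
Let $H$ be maximal, let $z$ be a ranking, and let $j\ge r$. Put $T_{uv}=\E\,F^z_{a,a',b}$, where independently $a,a'\sim P^j(u,\cdot)$ and $b\sim P^j(v,\cdot)$. For every balanced list $\mathcal L$, the family $(T_{uv})_{(u,v)\in\mathcal L}$ has cost $O(n\log^4n)$.
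\end{proposition}

\begin{proof}
We first reduce to products. For each $x$, replace the values $z(x,\cdot)$ by their ranks, written with $B=\lceil\log_2n\rceil$ bits; equal values get equal ranks. The indicator $\Gamma(a,b)=\one[z(x,b)<z(x,a)]$ is a sum of $B$ indicators. The $l$th says that the two ranks share their first $l-1$ bits and continue with $1$ for $a$ and $0$ for $b$. Give each possible prefix an independent random sign. Then the $l$th indicator is the expectation of a function of $a$ times a function of $b$, both bounded by $1$. Now
\[
F^z_{a,a',b}=\one[z(x,b)>0]\,\big(\Gamma(a,b)+\Gamma(a',b)-\Gamma(a,b)\Gamma(a',b)\big).
\]
So $T_{uv}(x)$ is a linear combination of products $f(u)f'(u)g(v)$, where each of $f,f',g$ is $P^j$ applied to an $x$-dependent function bounded by $1$. The coefficients do not depend on $x,u,v$, and their absolute values sum to at most $B^2+2B$. By Lemma~\ref{lem:cost}(iii), it suffices to show that one such product has cost $O(n)$.

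Expand $f$ in the eigenbasis. The function to which $P^j$ is applied has a coefficient vector of norm at most $1$. So by Proposition~\ref{prop:heat}, the family $(f(u))_u$ has cost $O(n^{\exp(-\sigma)})=O(n^{1-\sigma/2})$.

For $0<\xi\le1/e$, \emph{cutting $g$ at $\xi$} means writing $g=g^\lo+g^\hi$, where $g^\lo$ is the part with $|\lambda_i|\ge\lambda:=n^{-\gamma\xi/4}$. Then
\[
\|g^\hi\|_2^2\le\lambda^{2r}=n^{-2\sigma\xi}.
\]
Take $J=\lceil(4/\gamma)\ln(1/\xi)\rceil\le(8/\gamma)\ln(1/\xi)$. By Proposition~\ref{prop:heat},
\[
\sum_{|\lambda_i|\ge\lambda}\varphi_i(v)^2\le\lambda^{-2J}\sum_i\lambda_i^{2J}\varphi_i(v)^2=O(n^{\omega(\xi)}),\qquad\omega(\xi):=5\xi\ln(1/\xi).
\]
So both $g^\lo(v)^2$ and the cost of $(g^\lo(v))_v$ are $O(n^{\omega(\xi)})$.

Cut $g$ at $\xi_1=\sigma^{2+2\eta}$ and $f'$ at $\xi_2=\sigma^{1+\eta}$, and write
\[
f(u)f'(u)g(v)=f(u)f'(u)g^\hi(v)+f(u)f'^{\,\hi}(u)g^\lo(v)+f(u)f'^{\,\lo}(u)g^\lo(v).
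\]
For the first two terms, use Lemma~\ref{lem:cost}(i), the bounds $|f|,|f'|\le1$, and the balance of $\mathcal L$. For the third, use Lemma~\ref{lem:cost}(iii). The three costs are
\[
O\big(n^{1+1/t-2\sigma\xi_1}\big),\qquad O\big(n^{1+1/t+\omega(\xi_1)-2\sigma\xi_2}\big),\qquad O\big(n^{1-\sigma/2+\omega(\xi_1)+\omega(\xi_2)}\big).
\]
Here $1/t=\sigma\xi_1$. As $t\to\infty$ we have $\sigma\to0$, $\omega(\xi_1)=o(\sigma\xi_2)$, and $\omega(\xi_2)=o(\sigma)$. So all three exponents are at most $1$ for large $t$.
\end{proof}

It remains to make a balanced list serve a constant fraction of the edges. We use the following form of \cite[Theorem 3]{BP20}.

\begin{theorem}[\cite{BP20}]\label{thm:spanner}
Let $0<\eta<1/2$ and $t\ge16^{1/\eta}$. Every $n$-vertex graph $H$ has a subgraph $H'$, called a spanner, with $O(n^{1+1/t})$ edges and $\dist_{H'}(u,v)\le8t^\eta\dist_H(u,v)+64^{1/\eta}t$ for all $u,v$.
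\end{theorem}

\begin{proposition}\label{prop:spread}
There is $\phi=\Omega_\eta(1/t)$ with the following property. If $H$ is maximal and its edges have lengths in $[\ell,2\ell)$, then a family of queries of cost $O(n\log^4n)$ $\phi$-separates $\Omega(e(H))$ of its edges.
\end{proposition}

\begin{proof}
Since $\ell\le\Phi(1)\le\Phi(r)+\Phi(r+1)$, some $r'\in\{r,r+1\}$ has $\Phi(r')\ge\ell/2$. Apply Theorem~\ref{thm:leaf} to $P^{r'}$, and let $L=mr'\le3Kt^{1-\eta}$. In case (A) put $T_{uv}=U_u$. In case (B) let $T_{uv}$ be the three-leaf query averaged over its leaves, negated if necessary. In both cases the ends $(u,v)$ of a stationary $L$-step walk satisfy $\E\langle q_u-q_v,T_{uv}\rangle\ge\ell/(2K)$. Also, every balanced list of these queries costs $O(n\log^4n)$. In case (A) this is because only $n$ are distinct, and in case (B) it is Proposition~\ref{prop:smooth}.

Call $(u,v)$ \emph{good} if $\langle q_u-q_v,T_{uv}\rangle\ge\ell/(4K)$. For the ends of an $L$-step walk this quantity is at most $2L\ell$, so they are good with probability at least $\delta:=1/(8KL)$.

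Let $S=\Theta(n^{1+1/t})$ be an integer that bounds the size in Theorem~\ref{thm:spanner}. Put
\[
E_0=\frac{\delta\,e(H)}{8L},\qquad W=\max\{1,\lfloor E_0/S\rfloor\},\qquad\Lambda=(24K+64^{1/\eta})\,t,\qquad\phi=\frac1{8K\Lambda}.
\]
We build a list in $\lceil E_0/W\rceil\le2S$ steps. Each step adds one pair and \emph{claims} $W$ new edges that its query $\phi$-separates.

Consider one step. Fewer than $E_0$ edges have been claimed. Call a vertex $u$ \emph{full} if it already occurs at least $16S\pi(u)/\delta$ times in the list. There are at most $4S$ occurrences in total, so the full vertices have measure at most $\delta/4$. Set aside the claimed edges. Then, $W-1$ times in turn, take a spanner of the remaining graph and set its edges aside too. At most $2E_0$ edges are set aside in all.

Each edge of a stationary walk on $H$ is uniform. So an $L$-step walk uses an edge that was set aside with probability at most $\delta/4$. It has a full end with probability at most $\delta/2$. Hence some walk avoids both events and has good ends $(u,v)$. Add $(u,v)$ to the list.

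This walk lies in every graph whose spanner we took. So each spanner contains a $u$--$v$ path with at most $8t^\eta L+64^{1/\eta}t\le\Lambda$ edges. The walk itself contains one more such path. These $W$ paths are edge-disjoint and unclaimed. By telescoping, each has an edge $\{y,y'\}$ with $|\langle q_y-q_{y'},T_{uv}\rangle|\ge\ell/(4K\Lambda)=2\ell\phi$. Claim these $W$ edges.

At the end at least $E_0=\Omega(e(H))$ edges are claimed. Each $u$ occurs at most $16S\pi(u)/\delta+1$ times. Since $\pi(u)\ge1/(2n)$, the list is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $H$ be a subgraph of $G$ that maximizes $e(H)/|V(H)|^{1+\gamma}$. Then $H$ is maximal and $e(H)/n\ge e(G)/k^{1+\gamma}$. Proposition~\ref{prop:spread} therefore separates some edges at a cost of $O(k^{1+\gamma}\log^4k)/e(G)$ per edge. Delete these edges and repeat. If $e_0>e_1>\cdots$ are the successive edge counts, then $\sum_i(e_i-e_{i+1})/e_i\le\sum_{l\le k^2}1/l=O(\log k)$. Lemma~\ref{lem:cost}(ii) finishes the proof.
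\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cover} at each scale, so that no pair is missed. Run the protocol of Proposition~\ref{prop:score} and output a hypothesis of least score. The factor is $1+4/\phi\le A_\eta t$ for some constant $A_\eta$. The sample complexity is $O(k^{1+2\gamma}\log(k/\beta)/(\alpha\varepsilon)^2)$. Take $t=\lfloor C/A_\eta\rfloor$. For large $C$ we have $2\gamma\le C^{-4/3+3\eta}$, and $\eta$ was arbitrary.
\end{proof}

\section{A Near-Linear Algorithm in Two Rounds}\label{sec:two}

In a dense graph the leaves are spread widely, so a small random sample of three-leaf queries is enough. Let $\phi_0=1/(4K^2)$. All constants in this section are absolute.

\begin{proposition}\label{prop:dense}
Let $d>0$, and let $G$ be a graph on $[k]$ with at least $2dk$ edges, all of length in $[\ell,2\ell)$. Then $O(k+(k/d)^3)$ queries suffice to $\phi_0$-separate $\Omega(e(G))$ of its edges.
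\end{proposition}

\begin{proof}
Repeatedly delete vertices of degree less than $d$. The remaining graph $H$ has at least half of the edges. Apply Theorem~\ref{thm:leaf} to its simple random walk. Let $T$ be the resulting random query, $U_u$ or $\pm F^z_{a,a',b}$, and let $u=v_0,\dots,v_m=v$ be the walk. By telescoping, some $i$ has $\E\langle q_{v_i}-q_{v_{i+1}},T\rangle\ge\ell/K^2$.

The inner product is at most $2\ell$, so it is at least $\ell/(2K^2)=2\ell\phi_0$ with probability at least $\phi_0$. The edge $\{v_i,v_{i+1}\}$ is uniform in $H$. Hence at least a $\phi_0/2$ fraction of the edges have the following property: conditioned on that edge, $T$ $\phi_0$-separates it with probability at least $\phi_0/2$.

In case (A), the at most $k$ queries $U_y$ separate all of these edges. In case (B), every entry of $P^j$ is at most $1/d$, so each triple $(a,a',b)$ has conditional probability at most $d^{-3}$. Each of these edges is therefore separated by at least $\phi_0d^3/2$ of the at most $k^3$ triples. In expectation, $\lceil2(k/d)^3/\phi_0\rceil$ uniform triples separate at least half of these edges.
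\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
At scale $s$, put $d_s=k^{2/3}2^{-s/3}$. Apply Proposition~\ref{prop:dense} to the pairs not yet separated, until fewer than $2d_sk$ remain. This takes $O(\log k)$ applications, so it gives $N_s=O(2^sk\log k)$ queries, and $\sum_s4^{-s}N_s=O(k\log k)$. At most $\sum_s2d_sk\le10k^{5/3}$ pairs are missed. Call a hypothesis \emph{heavy} if it lies in at least $k^{5/6}$ missed pairs. At most $20k^{5/6}$ hypotheses are heavy.

In the first round, run the protocol of Proposition~\ref{prop:score}. Form a shortlist from the heavy hypotheses and the $\lceil k^{5/6}\rceil$ hypotheses of least score. If $i^*$ is not on it, then $i^*$ is not heavy. In that case one of the low scorers does not form a missed pair with $i^*$, and its score is at most $\score(i^*)$. Either way, with probability $1-\beta$ the shortlist contains a hypothesis within $(1+4/\phi_0)\OPT+\alpha$ of $p$.

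In the second round, apply Proposition~\ref{prop:wz} with $t=5$ to the shortlist. It has $O(k^{5/6})$ members, so this takes $O(k\log(k/\beta)/(\alpha\varepsilon)^2)$ samples. With probability $1-2\beta$ overall, the output is within $19(1+4/\phi_0)\OPT+20\alpha$ of $p$. Rescale $\alpha$ and $\beta$.
\end{proof}

\section{Barriers for Non-Interactive Algorithms}\label{sec:barriers}

\subsection{A Girth Lower Bound for the Scheff\'e Graph}

Kamath et al.~\cite{KPRW25} left open whether Scheff\'e graphs always have dominating sets of size $\tilde O(k)$. They do not. Together with Proposition~\ref{prop:wz}, the next theorem shows that the worst-case size for constant $\phi$ is $k^{1+\Theta(\phi)}$. So no such dominating set, used in Theorem~\ref{thm:rmde}, can give Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:domlb}
Let $t\ge1$ be an integer and $\phi>1/(2t)$. There are $k$ distributions whose $\phi$-Scheff\'e graph has domination number $\Omega_t(k^{1+1/(4t-1)})$.
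\end{theorem}

\begin{proof}
The deletion method \cite{Erd59} gives a graph $G$ on $[k]$ with girth greater than $4t$ and $\Omega_t(k^{1+1/(4t-1)})$ edges. For each vertex $c$, let $\mu_c$ be the following distribution on orderings of $[k]$. Draw $R$ uniformly from $\{1,\dots,t\}$, sort the vertices by $\min\{\dist(c,\cdot),R\}$, and break ties uniformly. Such an ordering starts with $c$, so the $\mu_c$ have disjoint supports. Let $\X$ be the union of the supports, and let
\[
q_v(x)\propto\kappa^{\mathrm{pos}_x(v)}\sum_c\mu_c(x),
\]
where positions are counted from $0$. The normalizing constant lies in $[1,1+k\kappa]$. As $\kappa\to0$ we have $q_v\to\mu_v$, so all lengths tend to $2$. For small $\kappa$, $S_{ab}(x)=1$ exactly when $a$ precedes $b$ in $x$. Fix $a\ne b$. With $\sgn0=0$,
\[
h(c):=\langle\mu_c,S_{ab}\rangle=\sgn\big(\dist(c,b)-\dist(c,a)\big)\Big(1-\frac{\min\{\dist(c,a),\dist(c,b)\}}t\Big)^+ ,
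\]
read as $0$ if both distances are infinite. It suffices to show that at most $2t$ edges $cc'$ of $G$ have $|h(c)-h(c')|>1/t$. Then, for small $\kappa$, each signed Scheff\'e set $\phi$-separates at most $2t$ edges of $G$.

The second factor of $h$ changes by at most $1/t$ along an edge. So for such an edge the first factors differ, and by symmetry we may assume $h(c)>0$. Then $i:=\dist(c,a)$ is less than both $t$ and $\dist(c,b)$, and $\dist(c',b)\le\dist(c',a)\le i+1$. Join a shortest $a$--$c$ path, the edge $cc'$, and a shortest $c'$--$b$ path. This walk has at most $2t$ edges, so it spans a tree. The first path avoids $cc'$, as otherwise $\dist(c,b)\le i$. The second avoids it, as otherwise $\dist(c',b)\ge i+2$. The walk thus crosses $cc'$ exactly once, so $cc'$ lies on an $a$--$b$ path with at most $2t$ edges. By the girth assumption there is only one such path.
\end{proof}

\subsection{A Quadratic Lower Bound below Factor Seven}

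\begin{proof}[Proof of Theorem~\ref{thm:seven}]
We may assume $C\ge1$. Let $\rho=(7-C)/20$, assume $\alpha\le\rho^3$, and put $\lambda=\alpha/\rho\le\rho^2$. Let $\mu$ be the law of independent variables $(\chi,A_1,\dots,A_{k/2},B_1,\dots,B_{k/2})$. Here $\chi$ is a uniform sign, and each other variable equals $1/\rho$ with probability $\rho$ and $0$ otherwise. Define probability densities with respect to $\mu$ by
\begin{align*}
q_i&=1+\lambda\chi A_i, & p_{ij}&=q_i-\lambda\chi A_iB_j/2,\\
q'_j&=1+\lambda\chi(1-B_j), & p'_{ij}&=q'_j+\lambda\chi A_iB_j/2 .
\end{align*}
The hypotheses are the $q_i$ and the $q'_j$. Both $p_{ij}$ and $p'_{ij}$ have $\OPT\le\lambda/2$. So a correct output is within $C\lambda/2+\alpha=\lambda(7/2-9\rho)$ of the true distribution.

For every $l$, we have $\|p_{ij}-q'_l\|_1=\lambda\,\E|A_i+B_l-1-A_iB_j/2|$. The disjoint events $\{A_i=B_l=0\}$, $\{A_i=0<B_l\}$, and $\{B_j=0<A_i\}$ each contribute at least $(1-\rho)^2$ to the expectation. The event $\{A_i,B_j>0\}$ contributes at least $1/2-2\rho$. Hence $\|p_{ij}-q'_l\|_1\ge\lambda(7/2-8\rho)$. By symmetry the same bound holds for $\|p'_{ij}-q_l\|_1$. A correct output is therefore unprimed under $p_{ij}$ and primed under $p'_{ij}$. By Pinsker's inequality, the two transcripts have KL divergence at least $2/9$, for every $(i,j)$.

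On the other hand, the functions $p_{ij}-p'_{ij}=-\lambda\chi(A_i-1)(B_j-1)$ are orthogonal in $L_2(\mu)$, with squared norms at most $\lambda^2/\rho^2$. Fix an $\varepsilon$-randomizer $W$, and let $\nu$ be its output law on some fixed input. On input $x$, its output has $\nu$-density $1+T_y(x)\in[e^{-\varepsilon},e^\varepsilon]$ at $y$. Bounding KL by $\chi^2$ divergence and using Bessel's inequality,
\[
\sum_{i,j}\mathrm{KL}(Wp_{ij}\,\|\,Wp'_{ij})\le e^\varepsilon\int\sum_{i,j}\langle p_{ij}-p'_{ij},T_y\rangle^2\,d\nu(y)\le\frac{e^\varepsilon(e^\varepsilon-1)^2\lambda^2}{\rho^2}.
\]
Given the server's coins, the reports of the $n$ users are independent. Summing over users and averaging over the coins gives $\frac29(k/2)^2\le O(n\varepsilon^2\alpha^2/\rho^4)$, as required.
\end{proof}

\section{Conclusion}

The non-interactive sample complexity of locally private hypothesis selection is $\tilde\Theta(k^2)$ for factors $3\le C<7$, is $\tilde O(k^{3/2})$ at $C=7$, and is at most $k^{1+C^{-4/3+o(1)}}$ for large $C$. The last bound is below what dominating sets of the Scheff\'e graph can give. With two rounds, $\tilde O(k)$ samples suffice at a constant factor.

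The remaining question is whether the second round can be removed. In our one-round argument, the only polynomial loss is the factor $k^\gamma$ paid for passing to a maximal subgraph. No lower bound above $\Omega(k\log k)$ is known to us for any $C\ge7$.

\end{document}
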